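\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}
\title{\bf The Seiberg-Witten curves of cyclic monopoles and an index theorem for the affine Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quotient of a cyclically symmetric $n$-monopole spectral curve is known to be an $SU(n)$ Seiberg-Witten curve. We characterise, for every $n$, the Seiberg-Witten curves which arise in this way. The main obstacle is Hitchin's vanishing condition, which forbids poles of the associated $A_{n-1}^{(1)}$ Toda solution inside the Nahm interval. We prove that the weighted number of poles in a period is an intersection number of the Ercolani-Sinha cycle with an explicit cycle on the curve. A real cyclic curve, smooth or singular, is then a monopole curve exactly when it satisfies the Ercolani-Sinha period conditions with this integer equal to $\lfloor n^2/4\rfloor$. As applications we prove a count of zeros conjectured by Braden and Enolski, and find the Ercolani-Sinha cycles and spectral curves of all widely separated cyclic monopoles.
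\end{abstract}

\section{Introduction}

The low energy physics of pure $N=2$ supersymmetric $SU(n)$ gauge theory is encoded in a family of hyperelliptic curves of genus $n-1$ \cite{SW,KLYT}. The same family linearises the $A_{n-1}^{(1)}$ Toda lattice \cite{GKMMM}.

Sutcliffe \cite{Su} noticed that a curve of this family results when the spectral curve of a $C_n$ symmetric $SU(2)$ $n$-monopole is divided by its symmetry group. He explained this by reducing Nahm's equation to the Toda lattice, and for $n=2$ he recovered the monopole from the Toda soliton. For $n>2$ the soliton has the wrong residues, and he left open the problem of deciding which solutions give monopoles.

Braden \cite{Br} later proved that the reduction captures every cyclic monopole. This leaves two constraints on the curve. The first is a finite set of equations for its periods, due to Ercolani and Sinha \cite{ES,HMR}. The second asks that a real line segment in the Jacobian avoid the theta divisor, and Braden remarks that he knows of no technique for counting such real intersections.

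The second constraint does not follow from the first. In one family with $n=3$, Braden and Enolski \cite{BE} found infinitely many solutions of the period equations. By a reduction to elliptic functions they showed that only the tetrahedral ones are monopoles. The other cyclic 3-monopoles were obtained from these by numerical continuation \cite{BDE} or, in the dihedral case, from elliptic Nahm data \cite{BDa}. At higher charge dihedral symmetry folds the Toda lattice \cite{BDb}, but both constraints remain.

In this paper we supply the missing count for all $n$. The second constraint becomes one linear equation for the integers which occur in the first, so cyclic monopole curves are characterised by their periods alone. The theorem is stated in Section 2, proved in Section 3 and applied in Section 4.

Several earlier ideas lie behind the proof. The poles of the periodic Toda lattice were classified by Adler and van Moerbeke \cite{AvM}. Casian and Kodama \cite{CK} counted real poles of the open lattice and related them to real zeros of Schur polynomials, and our local count is of this kind. Grinevich and Novikov \cite{GN} expressed the topological charge of finite-gap sine-Gordon solutions through a counting cycle on the spectral curve. Our integer is also an analogue of Mikhalkin's quantum index of a real curve \cite{Mi}.

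\section{Cyclic spectral curves}

Let $(\zeta,\eta)$ be the usual coordinates on $T\mathbb P^1$. A section of the line bundle $L^s(m)$ is a pair of functions $f_0,f_1$, holomorphic for $\zeta\ne\infty$ and $\zeta\neq0$ respectively, with $f_0=\zeta^me^{s\eta/\zeta}f_1$. Hitchin \cite{Hi} identified $SU(2)$ monopoles of charge $n$ with the curves
\[
S:\quad \eta^n+a_1(\zeta)\eta^{n-1}+\dots+a_n(\zeta)=0,\qquad \deg a_r\le 2r,
\]
which have no multiple components and obey three conditions.

\medskip
A1. $S$ is preserved by $\tau:(\zeta,\eta)\mapsto(-1/\bar\zeta,-\bar\eta/\bar\zeta^2)$.

\medskip
A2. $L^2$ has a nowhere vanishing section over $S$, and the real constant $f_0\,\overline{f_1\circ\tau}$ has sign $(-1)^{n-1}$.

\medskip
A3. $L^s(n-2)$ has no nonzero section over $S$ when $0<s<2$.

\medskip\noindent
The sign condition in A2 is the reality of $L(n-1)$. Indeed the constant is the square of the antilinear map which the section induces on $L$, and $\cO(1)$ is quaternionic.

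Take $n\ge2$. The centred curves which obey A1 and have $C_n$ symmetry are \cite{HMM,Su}
\begin{equation}\label{S}
\zeta^nP(\eta/\zeta)+\beta\zeta^{2n}+(-1)^n\bar\beta=0,\qquad P(x)=x^n+u_2x^{n-2}+\dots+u_n,
\end{equation}
with all $u_k$ real. The case $\beta=0$ gives only the known axially symmetric monopole, so we assume $\beta\neq0$. Then $C_n$ acts freely. In terms of $x=\eta/\zeta$ and $z=-\beta\zeta^n$ the quotient is the Seiberg-Witten curve
\begin{equation}\label{Sigma}
\Sigma:\quad z+\mu/z=P(x),\qquad \mu=(-1)^n|\beta|^2 .
\end{equation}
With $y=z-\mu/z$ it reads $y^2=P^2-4\mu$. The right side is not a square, so $\Sigma$ is reduced and irreducible, of arithmetic genus $n-1$, and $S$ is reduced.

We allow $\Sigma$ to be singular and write $\Sigma^\circ$ for its smooth part. This contains two points $\infty_\pm$ with local coordinate $1/x$. At $\infty_+$ we have $z\sim x^n$, and at $\infty_-$ the function $z$ has a zero of order $n$. A bar on a point or a chain denotes its image under the conjugation $(x,z)\mapsto(\bar x,\bar z)$.

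By Abel's theorem, in the form \cite{Ro} valid for singular curves, integration of
\[
\omega_k=x^k\,dx/y,\qquad 0\le k\le n-2,
\]
identifies line bundles of degree zero with vectors in $\mathbb C^{n-1}$, modulo periods over cycles in $\Sigma^\circ$. For a polynomial $t(x)$ let $E^t$ be the bundle whose sections are functions $g$, regular away from $\infty_+$, with $e^{-t(x)}g$ regular at $\infty_+$. By the residue theorem its vector is $(\operatorname{Res}_{\infty_+}t\,\omega_k)$. In particular $E^{sx}$, which pulls back to $L^s$, has the vector $(-s\delta_{k,n-2})$.

A trivialisation of $L^2$ is unique up to scale, so it is an eigenvector of $C_n$. Hence $f_0=\zeta^lf$ for some $0\le l<n$, where $f$ is a meromorphic section of $E^{2x}$ with divisor $l(\infty_+-\infty_-)$. Conversely such an $f$ trivialises $L^2$. Thus $L^2$ is trivial exactly when, for some $l$, there is an integral chain $\gamma$ in $\Sigma^\circ$ with
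\begin{equation}\label{ES}
\partial\gamma=l(\infty_+-\infty_-),\qquad \int_\gamma\omega_k=-2\delta_{k,n-2}.
\end{equation}
These are the Ercolani-Sinha conditions on the quotient curve \cite{Br}.

To close up $\gamma$, let $Z$ be the preimage under $z$ of a ray from $0$ to $\infty$ which misses $\pm\sqrt\mu$. We have $\omega_k=x^kdz/(zP'(x))$, and the sum of $x^k/P'(x)$ over a fibre of $P$ vanishes. So $\int_Z\omega_k=0$, and $n\gamma-lZ$ is a cycle in $\Sigma^\circ$ with periods $-2n\delta_{k,n-2}$.

We now define the cycle which does the counting. Put
\[
P_*=-2|\beta|\quad(n\text{ even}),\qquad P_*=2i|\beta|\quad(n\text{ odd}),
\]
so that $P_*^2=4\mu$. Draw a ray $r$ from $P_*$ to infinity in the upper half-plane, meeting no critical value of $P$ except possibly $P_*$ itself. Then $P^{-1}(r)$ consists of $n$ arcs $r_k$. Apart from its initial point, each lies in $\im x>0$ or in $\im x<0$, because $P$ is real. The preimage of $r_k$ in $\Sigma$ is a path $\ell_k$, which we orient from $\infty_-$ to $\infty_+$. Set
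\begin{equation}\label{xi}
\xi=\sum_{r_k\text{ in }\im x>0}(\ell_k-\bar\ell_k),\qquad I=\frac1n\,(n\gamma-lZ)\cdot\xi .
\end{equation}
Here a crossing contributes $+1$ to $a\cdot b$ if $b$ passes from the right of $a$ to its left.

\medskip\noindent
{\bf Theorem.} {\it Let $S$ be any curve (\ref{S}) with $\beta\ne0$. If (\ref{ES}) holds, then
\begin{equation}\label{main}
\sum_{0<s<2}\dim H^0(S,L^s(n-2))=I-\left\lfloor\frac{n^2}4\right\rfloor .
\end{equation}
Moreover, $S$ is the spectral curve of a monopole if and only if (\ref{ES}) has a solution with $I=\lfloor n^2/4\rfloor$.}

\medskip
To prepare for the proof we transfer the left side to $\Sigma$. Write $h^0=\dim H^0$, and for a line bundle $\cL$ of degree $n-2$ on $\Sigma$ put
\[
\cL_j=\cL(j\infty_+-j\infty_-),\qquad \nu(\cL)=\sum_{j=0}^{n-1}h^0(\cL_j).
\]
These bundles have Euler characteristic zero, and multiplication by $z$ identifies $\cL_j$ with $\cL_{j+n}$. Splitting sections into the characters $f_0=\zeta^{n-1-j}g$, with $g$ defined on $\Sigma$, gives
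\begin{equation}\label{split}
h^0(S,L^s(n-2))=\nu(\cM\otimes E^{sx}),\qquad \cM=\cO((n-1)\infty_--\infty_+).
\end{equation}
For smooth curves this corresponds to the factorisation of theta functions used in \cite{Br}.

\section{Counting poles of the affine Toda lattice}

Let $X$ be the set of bundles $\cM\otimes E^t$ with $t(x)=t_1x+t_2x^2+\cdots$ a real polynomial. The residues of $t\,\omega_k$ form a nonsingular triangular system in $t_1,\dots,t_{n-1}$. So $X$ is $\mathbb R^{n-1}$ modulo the real periods, with these variables as linear coordinates. We write $s=t_1$, use a prime for $\partial/\partial s$, and call translation in $s$ the flow.

Let $\Xi\subset X$ be the set where $\nu>0$. We shall show that $\Xi$ is a cycle, that the flow crosses it with multiplicity $\nu$, and that its class is given by $\xi$.

\medskip
B1. {\it For every $\cL\in X$ some $\cL_j$ has no sections. If $\cN=\cL_j$ is such a bundle and $\cN_m$ is the next one, then $h^0(\cN_k)=\min(k,m-k)$ for $0\le k\le m$.}

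\medskip\noindent
We call this a block of length $m$. It contributes $\lfloor m^2/4\rfloor$ to $\nu(\cL)$.

For the first claim we may suppose that $\cL$ has a section. Choose $a,b$, with $a+b=-d\le0$ as small as possible, such that $\mathcal K=\cL(a\infty_++b\infty_-)$ has a section $g\ne0$. By minimality $g$ does not vanish at $\infty_\pm$, and $h^0(\mathcal K)=1$. The Euler characteristic is $-d$, so the direct image of $\mathcal K$ on the $x$-sphere is $\cO\oplus\cO(-d-2)$. Every section of $\mathcal K((d+1)(\infty_++\infty_-))$ is therefore a polynomial in $x$ times $g$. It follows that $\mathcal K((d+1)\infty_+-\infty_-)=\cL_{1-b}$ has no sections.

For the second claim we use Baker-Akhiezer functions. Fix real local trivialisations of $\cN$ at $\infty_\pm$. For small $t$ the bundle $\cN\otimes E^t$ has no cohomology. It therefore has unique meromorphic sections $\phi,\tilde\phi$, regular at finite points, with
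\[
\begin{array}{lll}
\phi=e^{t(x)}(x+O(1)), & \tilde\phi=e^{t(x)}(\alpha_++O(1/x)) & \text{at }\infty_+,\\[3pt]
\phi=\phi_0+\phi_1x^{-1}+\cdots,\quad & \tilde\phi=x+\alpha_-+O(1/x) & \text{at }\infty_- .
\end{array}
\]
The coefficients are holomorphic in $t$, and real for real $t$. For a suitable analytic function $V(t)$ we have
\begin{equation}\label{lax}
\phi'=x\phi-\phi_0\tilde\phi,\qquad \tilde\phi'=\alpha_+\phi,\qquad \partial\phi/\partial t_2=\phi''+V\phi ,
\end{equation}
because in each case the difference of the two sides is a regular section.

The derivatives $\phi,\phi',\dots,\phi^{(k-1)}$ form a basis for the sections of $\cN(k\infty_+)\otimes E^t$. Hence $h^0(\cN_k\otimes E^t)$ is the nullity of the matrix $(\phi_b^{(a)})_{0\le a,b<k}$. Its determinant is the Wronskian
\[
W_k=\Wr(\phi_0,\dots,\phi_{k-1}),\qquad W_0=1 .
\]
At $t=0$ let $C=\phi_{m-1}$ be the first nonzero coefficient. For $a\le m-1$ the products $\phi,x\phi,\dots,x^a\phi$ are then a basis for the sections of $\cN((a+1)\infty_+)$. So $\phi^{(a)}$ is a monic polynomial of degree $a$ times $\phi$, and at $t=0$
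\begin{equation}\label{tri}
\phi_b^{(a)}=0\quad(a+b<m-1),\qquad \phi_b^{(a)}=C\quad(a+b=m-1).
\end{equation}
The same reasoning gives (\ref{tri}) for $\partial\phi_b/\partial t_a$ when $a\geq1$. By (\ref{tri}) the $k\times k$ matrix has rank $\max(0,2k-m)$ for $k\le m$. This proves B1.

Although we shall not need it, the functions $q_k^2=-W_{k-1}W_{k+1}/W_k^2$ are the finite-gap solution \cite{Kr} of the Toda equations
\[
(\log q_k^2)''=2q_k^2-q_{k-1}^2-q_{k+1}^2 .
\]
On a block we have $q_k^2\sim k(m-k)/s^2$. Thus $\Xi$ is the set of poles, and the block lengths are the dimensions of the irreducible summands in the residue of the Nahm matrices.

The bundle $\cM$ is an important example. A function regular at all finite points, with poles of order less than $n$ at both infinities, is a polynomial in $x$. So $\cM$ has no sections, and its $\phi$ at $t=0$ is the function $1$. As a section this vanishes to order $n-1$ at $\infty_-$. There is thus a single block, and
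\begin{equation}\label{M}
\nu(\cM)=\lfloor n^2/4\rfloor .
\end{equation}

By (\ref{tri}), the points of $X$ with a block of length $m$ in a given position form a submanifold $\phi_0=\dots=\phi_{m-2}=0$ of codimension $m-1$. For $m=2$ we call it a wall. On a wall $\phi_0'\ne0$, so the flow is transverse to it. For a generic path with ends outside $\Xi$, count each wall crossing as $+1$ if it is in the direction of the flow and as $-1$ otherwise. Call the total the index of the path.

\medskip
B2. {\it The index is invariant under homotopy with fixed ends.}

\medskip\noindent
A generic homotopy meets no block of length greater than 3, since these have codimension at least 3. So it suffices to find locally, for each block of length 2 or 3, a step function whose jumps are its contributions to the index. For length 2 we take $\frac12\sgn(\phi_0/C)$.

For length 3 we may assume $C>0$. The first equation in (\ref{lax}) gives $\phi_1=\phi_0'+\alpha_-\phi_0$, and so
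\[
W_1=\phi_0,\qquad W_2=A\phi_0-(\phi_0')^2,\qquad A=\phi_0''+\alpha_-'\phi_0=C+o(1).
\]
Where $W_2=0$ we have $\phi_0=(\phi_0')^2/A$, and hence $W_2'=-(C+o(1))\phi_0'$. Consider the region $W_1>0$, $W_2<0$, in which $\phi_0'$ cannot vanish. Through either wall the flow enters this region if $\phi_0'>0$, and leaves it if $\phi_0'<0$. The required function is therefore $\sgn\phi_0'$ in the region and zero outside it.

The index is now defined for every path with ends outside $\Xi$. On loops it is an additive function of the period.

\medskip
B3. {\it A short flow segment through $\cL$ has index $\nu(\cL)$.}

\medskip\noindent
Displace the segment to $t_2=-\epsilon^2/2$, and consider one block. Give $s$ and $t_2$ the weights 1 and 2. By (\ref{lax}), the part of lowest weight in the Taylor series of $\phi_b$ solves the free heat equation. It is thus determined by its value at $t_2=0$, which is given by (\ref{tri}). In terms of the Hermite polynomials $H_p(v)=e^{-\partial_v^2/2}v^p$ we obtain
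\[
\phi_b(\epsilon v,-\epsilon^2/2)=\frac{C\epsilon^{m-1-b}}{(m-1-b)!}\bigl(H_{m-1-b}(v)+O(\epsilon)\bigr).
\]
Hence $\epsilon^{-k(m-k)}W_k$ converges, locally uniformly in complex $v$, to a nonzero multiple of
\begin{equation}\label{herm}
\Wr(H_{m-k},\dots,H_{m-1}).
\end{equation}
This polynomial has degree $k(m-k)$, which is also the order of the zero of $W_k(s,0)$ at $s=0$. By Rouch\'e's theorem it accounts for all the nearby zeros of $W_k$.

Karlin and Szeg\H o \cite{KS} proved that the Wronskian of orthogonal polynomials of degrees $p,p+1,\dots,p+k-1$ has no real zero if $k$ is even. If $k$ is odd it has exactly $p$ real zeros, all simple. So for small $\epsilon$ the function $W_k$ has $m-k$ zeros on the displaced segment when $k$ is odd, and none when $k$ is even. At each zero $W_{k\pm1}\ne0$, so the point lies on a wall, which is crossed along the flow. The total is $(m-1)+(m-3)+\cdots=\lfloor m^2/4\rfloor$, as required.

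\medskip
B4. {\it For any cycle $c$ in $\Sigma^\circ$, a loop in $X$ with period $(2\re\oint_c\omega_k)$ has index $2\,c\cdot\xi$.}

\medskip\noindent
Conjugation reverses both the intersection form and $\xi$, so $\bar c\cdot\xi=c\cdot\xi$. Both quantities in B4 are therefore linear functions of the invariant class $c+\bar c$. The invariant part of $H_1(\Sigma^\circ,\mathbb Q)$ is the homology of the quotient by conjugation. This quotient is a surface whose boundary is the fixed locus, and its loops can be pushed off the boundary. Hence it suffices to treat a loop $c$ containing no fixed point.

We may assume that $c$ meets $\im x=0$ transversally in finitely many points, which we call band points. At such a point $z$ is not real but $z+\mu/z$ is, so $|z|^2=\mu$. In particular there are no band points for odd $n$.

Take $\cL=\cM\otimes E^{sx}$ with $s>0$ small, so that $\cL\notin\Xi$. Form $\phi$ from $\cN=\cM$, regarded as a function on $\Sigma$ which equals $1$ at $s=0$, and trivialise so that $C=1$. For $0\le j\le n$ define
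\[
D_jg=\Wr(\phi_0,\dots,\phi_{j-1},g)/W_j,\qquad \psi_j=D_j\phi .
\]
Then $\psi_j$ spans $H^0(\cL_j(\infty_+))$, it behaves as $e^{sx}x^j$ at $\infty_+$, and $\psi_j(\bar p)=\overline{\psi_j(p)}$. Uniqueness gives $\psi_n=z\psi_0$. So the ratios $M_j=\psi_j/\psi_{j-1}$ satisfy
\begin{equation}\label{prod}
M_1M_2\cdots M_n=z .
\end{equation}
The operators $D_j$ are real, and by (\ref{tri}) they act on power series as
\begin{equation}\label{D}
D_j\bigl(s^a+O(s^{a+1})\bigr)=s^{a-j}\prod_{i=1}^j(a-n+i)+O(s^{a-j+1}).
\end{equation}

Consider the map
\[
F:\Sigma^\circ\to X,\qquad F(p)=\cL(2\infty_+-p-\bar p).
\]
The loop $F(c)$ has period $(-2\re\oint_c\omega_k)$, so we must show that its index is $2\,\xi\cdot c$.

Let $p\ne\bar p$ be a point at which no $\psi_j$ vanishes. We have $F(p)_{j-1}=\cL_j(\infty_++\infty_--p-\bar p)$, and the sections of $\cL_j(\infty_++\infty_-)$ are spanned by $\psi_j$ and $\psi_{j-1}$. So $F(p)_{j-1}$ has a section exactly when $M_j(p)$ is real. No block of $F(p)$ has length greater than 2. Indeed the section $\phi$ of such a block would be a section of some $\cL_j(\infty_+-p-\bar p)$, forcing $\psi_j(p)=0$.

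Up to a real factor, $M_j$ is the ratio $M=\phi/\tilde\phi$ formed from $\cN=\cL_j$. By (\ref{lax}) this obeys $M'=xM-\phi_0-\alpha_+M^2$, so that
\begin{equation}\label{key}
(\arg M_j)'=\im x\qquad\text{wherever $M_j$ is real and nonzero.}
\end{equation}
Increasing $s$ moves $F(p)$ along the flow. Writing $\sigma=\sgn\im x$, we conclude that $F(c)$ crosses a wall positively when $\sigma\arg M_j$ increases through a multiple of $\pi$, and negatively when it decreases.

To add up these crossings, let $\Gamma$ be the arc $z+\mu/z\in r$. It runs from $0$ to $\infty$ and avoids the positive real axis. Let $\operatorname{Arg}z$ be the branch which vanishes on that axis, with its cut along $\Gamma$ if $\im x>0$ and along $\bar\Gamma$ if $\im x<0$. With $\langle v\rangle=v-\lfloor v\rfloor-\frac12$, put
\begin{equation}\label{chi}
\chi=\sum_{j=1}^n\Bigl\langle\frac{\arg M_j}\pi\Bigr\rangle-\frac{\operatorname{Arg}z}\pi .
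\end{equation}
By (\ref{prod}) this is a step function with values in $\mathbb Z+n/2$.

We claim that for small $s$ it vanishes near each band point. There $n$ is even, and $\Gamma$ meets the circle $|z|=|\beta|$ only at $-|\beta|$. So both branches give $\operatorname{Arg}z\in(-\pi,\pi)$. Since $x$ is real, the imaginary part of the first equation in (\ref{lax}), with $\phi_0=O(s^{n-1})$, gives $\im\phi=hs^n+O(s^{n+1})$. From $\psi_n=z\phi$ and (\ref{D}) we find $n!\,h=\im z\neq0$. For $j<n$, equation (\ref{D}) now gives
\[
\re\psi_j\sim(-1)^j\frac{(n-1)!}{(n-1-j)!}\,s^{-j},\qquad \im\psi_j\sim j!\,h\,s^{n-j}.
\]
So for $1\le j<n$ the argument of $M_j$ is, modulo $\pi$, a small angle with the sign of $(-1)^j\im z$. As $s\to0$ these $n-1$ terms of (\ref{chi}) have the limiting sum $\frac12\sgn\im z$. The term $j=n$ tends to $\langle\arg z/\pi\rangle=\operatorname{Arg}z/\pi-\frac12\sgn\im z$. Thus the integer $\chi$ tends to zero, and the claim follows.

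Fix such an $s$, and put $c$ in general position away from the band points. The jumps of $\sigma\chi$ around $c$ add up to zero. There are none at the band points. Those at which some $M_j$ is real total minus the index of $F(c)$. The others occur on the cuts, where $\chi$ jumps by $+2$ at a crossing from right to left. The cuts are the paths $\ell_k$ in $\im x>0$ and their conjugates in $\im x<0$, so these jumps total $2\,\xi\cdot c$. This proves B4.

\medskip
We can now prove the theorem. Suppose that (\ref{ES}) holds, and take $c=n\gamma-lZ$ in B4. The flow from $\cM$ for time $4n$ is a loop with the period stated there, so it has index $2nI$. By B3, (\ref{split}) and the triviality of $L^2$, its index is also
\[
2n\sum_{0\le s<2}h^0(S,L^s(n-2)).
\]
Removing the term $s=0$ by (\ref{M}) gives (\ref{main}). In particular A3 is equivalent to $I=\lfloor n^2/4\rfloor$.

It remains to show that the sign in A2 is automatic when A3 holds. In that case $\psi_j(s)$ is defined for $0<|s|<2$. At $\infty_-$ it behaves as $g_j(s)x^{n-1-j}$, with $g_j$ real, continuous and nonzero. For $j<n$ and $s\to0$, equation (\ref{D}) gives
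\[
g_j=D_j\phi_j\sim(-1)^j\frac{j!}{(n-1-j)!}\,s^{n-1-2j}.
\]
In particular $g_0>0$ on $(0,2)$. Normalise the section $f$ of Section 2 by $f\sim e^{2x}x^{-l}$ at $\infty_+$, and let $f\sim Gx^l$ at $\infty_-$. Uniqueness gives $\psi_0(s+2)=f\psi_l(s)$, so $g_0(s+2)=Gg_l(s)$. Taking $s$ small and negative shows that $\sgn G=(-1)^{n-1+l}$.

Now $f(\bar p)=\overline{f(p)}$, and $\tau$ descends to $(x,z)\mapsto(\bar x,\mu/\bar z)$. Therefore
\[
f_0\,\overline{f_1\circ\tau}=(-1)^le^{-2x}f(x,z)f(x,\mu/z)=(-1)^lG,
\]
where the constant has been evaluated at $\infty_+$. Its sign is $(-1)^{n-1}$, and the theorem is proved.

\section{Monopoles from periods}

We begin with $n=2$ as a check. Take $\beta>0$, $u_2>2\beta$ and $l=0$. Let $a$ be the clockwise cycle around the branch points $i\sqrt{u_2\pm2\beta}$ on the sheet $|z|>\beta$. Then
\[
\oint_a\omega_0=-\frac{2K}{\sqrt{u_2+2\beta}},\qquad k^2=\frac{4\beta}{u_2+2\beta},
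\]
where $K$ is the complete elliptic integral with modulus $k$. The other basic period is imaginary, so $\gamma$ is a multiple of $a$. Since $a\cdot\xi=1$, the theorem selects $\gamma=a$. This gives $\beta=k^2K^2/4$ and $u_2=(2-k^2)K^2/2$, which is the curve obtained from the soliton in \cite{Su}.

For $n=3$ and $u_2=0$, Braden and Enolski \cite{BE} found a smooth curve with $L^2$ trivial for each coprime pair $(p,q)$ with $(p+q)(p-2q)<0$. (Their notation is $(m,n)$.) Reversing both signs replaces $\eta$ by $-\eta$, so we take $q>0$. These curves lie in one connected family, and their Ercolani-Sinha cycles are primitive and linear in $(p,q)$ in a continuously varying homology basis. The pairs $(0,1)$ and $(1,1)$ give tetrahedral monopoles.

Up to a conventional sign the Ercolani-Sinha cycle projects to $3\gamma-lZ$, as the two have the same periods. Also $\xi$ varies continuously in the family. So $I$ is a linear function of $(p,q)$. It equals $2$ at both tetrahedral pairs, and hence $I=2q$. For either sign of $q$ we obtain
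\begin{equation}
\sum_{0<s<2}h^0(S,L^s(1))=2(|q|-1).
\end{equation}
A term greater than one would require a block of length 3. Its section $\phi$ would give $\cM_j\otimes E^{sx}\cong\cM$ for some $j$, making $L^s$ trivial and contradicting primitivity. So the theta function vanishes at exactly $2(|q|-1)$ points of the open interval. This is the count conjectured in \cite{BE}, and it contains their theorem that only the tetrahedral curves are monopoles.

We now turn to arbitrary $n$. By Donaldson's theorem \cite{Do}, cyclic monopoles correspond to rational maps proportional to $\eta^l/(\eta^n+(-1)^n\bar\beta)$, with $0\le l<n$ \cite{HMM}. Centring fixes the modulus of the constant, and its phase does not affect the curve. So there are exactly $n$ monopole curves (\ref{S}) for each $\beta\ne0$. We shall find all of them when $R=|\beta|^{1/n}$ is large.

Rescale $x$ by $R$, so that $\mu=(-1)^n$ and the number $2$ in (\ref{ES}) becomes $2R$. Let $P_0$ be the polynomial of Chebyshev type whose curve is parametrised by
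\[
x=w-1/w,\qquad z=w^n .
\]
In the gauge theory this is a point where $n-1$ monopoles become massless \cite{DS}. With $\theta_k=\pi k/n$, the curve has nodes at $x_k=2i\cos\theta_k$ for $1\le k<n$. The $k$th node identifies $w_k^+=ie^{-i\theta_k}$ with $w_k^-=ie^{i\theta_k}$.

For complex $P$ near $P_0$ this node opens into a neck, with two branch points whose difference we call $2\sqrt{\epsilon_k}$. To first order $\epsilon_k=-2(P-P_0)(x_k)/P_0''(x_k)$, so the $\epsilon_k$ are local holomorphic coordinates in place of $u_2,\dots,u_n$.

Let $a_k$ be a small anticlockwise circle about $w_k^+$. Let $b_k$ run from $w_k^-$ to $w_k^+$ and close through the $k$th neck. Let $\lambda$ run from $w=0$ to $w=\infty$, avoiding the necks. Modulo the $a_j$ these chains are well defined, and $n\lambda-Z$ is zero.

Suppose for the moment that $P$ is real. For a cycle $c$ in $\im x>0$, definition (\ref{xi}) says that $c\cdot\xi$ is minus the winding number of $z$ along $c$. For $k<n/2$ we can draw $a_k$ and $b_k$ in $\im w>0$, where $\im x>0$, and we find $a_k\cdot\xi=0$ and $b_k\cdot\xi=k$. The same holds for $k=n/2$, because that neck has $z$ close to $1$ and is disjoint from $\xi$. Conjugation exchanges $k$ and $n-k$, which settles the remaining cases. Thus
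\begin{equation}\label{chain}
\gamma\equiv l\lambda+\sum_km_kb_k\pmod{a_j}\qquad\Longrightarrow\qquad I=\sum_{k=1}^{n-1}m_k\min(k,n-k).
\end{equation}
Hence any real solution of (\ref{ES}) near $P_0$ with all $m_k=1$ is a monopole curve. From now on we take $m_k=1$.

Let $\Omega_k=(\kappa_kx^{n-2}+\cdots)\,dx/y$ be normalised by $\oint_{a_j}\Omega_k=2\pi i\delta_{jk}$. It depends holomorphically on $\epsilon$, and at $\epsilon=0$
\[
\Omega_k=d\log\frac{w-w_k^+}{w-w_k^-},\qquad \kappa_k=2\sin\theta_k .
\]
The coefficients of the $a_j$ in $\gamma$ can be chosen to satisfy (\ref{ES}) precisely when $\exp\int_\gamma\Omega_k=e^{-2R\kappa_k}$ for every $k$.

Near a nodal curve, $\int_{b_j}\Omega_k-\delta_{jk}\log\epsilon_k$ and $\int_\lambda\Omega_k$ are holomorphic in $\epsilon$ \cite{Fa}. So $\exp\int_\gamma\Omega_k=\epsilon_k/G_k(\epsilon)$, with $G_k$ holomorphic and nonzero. To leading order the $k$th neck identifies $w_k^++v_+$ with $w_k^-+v_-$ when $4\kappa_k^2v_+v_-=\epsilon_k$. Integrating the logarithmic differential above then gives, for $j\ne k$,
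\[
e^{\int_\lambda\Omega_k}\to e^{2i\theta_k},\qquad e^{\int_{b_k}\Omega_k}\sim-\frac{\epsilon_k}{4\kappa_k^4},\qquad e^{\int_{b_j}\Omega_k}\to\frac{\sin^2\frac12(\theta_j-\theta_k)}{\sin^2\frac12(\theta_j+\theta_k)} .
\]

The period conditions have become
\begin{equation}\label{fix}
\epsilon_k=G_k(\epsilon)\,e^{-2R\kappa_k(\epsilon)},\qquad 1\le k<n .
\end{equation}
On a small fixed polydisc $\re\kappa_k\ge\sin(\pi/n)$. There the right side and its first derivatives tend uniformly to zero as $R\to\infty$. For large $R$, iteration of (\ref{fix}) therefore converges to a unique solution, and all its $\epsilon_k$ are nonzero. The conjugate polynomial $\bar P$ solves the same problem, since $\bar\gamma$ has the same form as $\gamma$. So $P$ is real, and by the theorem it is a monopole curve. Explicitly,
\begin{equation}\label{asym}
\epsilon_k=-64\sin^4\theta_k\prod_{j\ne k}\frac{\sin^2\frac12(\theta_j+\theta_k)}{\sin^2\frac12(\theta_j-\theta_k)}\;e^{-2il\theta_k-4R\sin\theta_k}\Bigl(1+O\bigl(Re^{-4R\sin(\pi/n)}\bigr)\Bigr).
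\end{equation}
The phase of $\epsilon_1$ distinguishes the $n$ values of $l$, so these are all the cyclic monopoles with the given $\beta$. For $n=2$ and $l=0$ the formula gives $u_2/\beta-2\sim64e^{-4R}$, in agreement with the limit $k\to1$ of the elliptic solution above.

\section{Conclusion}

We have shown that Hitchin's vanishing condition for a cyclic curve is topological once the period conditions hold. The Seiberg-Witten curves which come from $SU(2)$ monopoles are exactly the real solutions of (\ref{ES}) with $I=\lfloor n^2/4\rfloor$. Every other real solution has a larger $I$, and the excess counts the unwanted poles of its Nahm data. The period equations themselves remain transcendental. We have solved them by a convergent iteration for widely separated monopoles, but not in closed form.

Two questions suggest themselves. The first is whether the Toda lattices of the other affine algebras have counting cycles, with local weights given by the numbers studied in \cite{CK}. The second concerns monopoles without symmetry. Our proof uses the Toda structure to show that the flow crosses a cycle in one direction only, and we do not know whether A3 has a topological form in general.

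\end{document}
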